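# A short proof of McKean's theorem on rational lines on cubic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKean showed that, over a field with at least 23 elements, each possible number of rational lines on a smooth cubic surface occurs as soon as the field has separable extensions of suitable degrees. We give a one-page proof. It makes no case distinction on the characteristic or on whether the field is finite, and one construction serves for all line counts. The idea is to fix six abscissae with the required Galois action and then vary the curve $y=x^3-cx^2$ that carries the points. At most 21 values of $c$ fail.

## 1. Introduction

Segre [S] showed that the number of $k$-rational lines on a smooth cubic surface over a field $k$ is one of $0,1,2,3,5,7,9,15,27$, and that all of these occur over $\mathbb Q$. (See [M, §3.1] for characteristic 2.) McKean proved the following existence theorem.

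**Theorem 1** ([M, Theorem 1.3]). *Let $k$ be a field with $|k|\ge 23$. There is a smooth cubic surface over $k$ with exactly $n$ lines defined over $k$, provided that $k$ has separable field extensions of the degrees listed under $n$.*

| $n$ | 27 | 15 | 9 | 7 | 5 | 3 | 2 | 1 | 0 |
|---|---|---|---|---|---|---|---|---|---|
| degrees | none needed | 2 | 3 | 2 | 4 | 2 | 5 | 2 and 4 | 3 or 6 |

The surfaces are blow-ups of the plane at six distinct points in *general position*: no three lie on a line, and no conic contains all six. Counting the rational lines on such a blow-up is classical. The difficulty is to find points in general position with prescribed Galois orbits.

### Previous work

**McKean's proof** places the points on the fixed cuspidal cubic $y=x^3$. It treats the eleven partitions of 6 in eleven lemmas [M, Lemmas 4.4–4.14], several of which split further by characteristic. Most of them use a nine-case lemma on irreducible polynomials with a prescribed coefficient [M, Lemma 4.3]. Over finite fields, that lemma invokes the work of Wan and Ham–Mullen on the Hansen–Mullen conjecture.

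**Over finite fields** more is known, by case-by-case methods. Banwait, Fité and Loughran [BFL, §3] treat six of the eleven partitions by separate arguments. Loughran and Trepalin [LT], completing work including [T], determine all Frobenius actions on the 27 lines over every finite field.

**Later work** of Kaya, McKean, Streeter and Uppal [KMSU] extends the problem to del Pezzo surfaces of all degrees, through a classification by blow-up type. Their results cover finite fields, Hilbertian fields, and infinite fields with separable extensions of all degrees from 2 to 8.

**The standard density argument** also applies to large fields. On $y=x^3$, general position is the nonvanishing of a polynomial of degree $15+20+1=36$ on an étale algebra of dimension six. This settles $|k|\ge 37$. It leaves the fields of order $23,25,27,29,31,32$ to be treated by one of the case analyses above.

### What is new

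The contribution of this note is the proof of Proposition 2 below, which replaces all twelve of McKean's lemmas. It uses only the primitive element theorem, the formula for the sum of the roots of a polynomial, and the fact that a nonzero polynomial of degree $d$ has at most $d$ roots. To my knowledge, it is the first case-free proof of Theorem 1 in the full range $|k|\ge23$. The only geometric result quoted is the textbook description of the 27 lines, which McKean's proof also uses.

Several ingredients have precedents. McKean credits the use of a cuspidal cubic to Serre, and it also appears in [BFL] and [PSS]. For the partition $(6)$ in characteristic other than 3, McKean translates the roots to avoid finitely many bad values [M, Lemma 4.14]. He also uses shifted reciprocals of roots in some subcases.

Translation, however, cannot change a sum of three roots in characteristic 3, or a sum of six roots in characteristic 2 or 3. Varying the curve removes the obstruction in characteristic 3, and a logarithmic derivative removes it in characteristic 2. Both steps work in every characteristic and for every partition.

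## 2. Six points in general position

Let $k^s\subseteq\bar k$ be separable and algebraic closures of $k$, and put $\Gamma=\operatorname{Gal}(k^s/k)$.

**Proposition 2.** *Let $|k|\ge 23$. Let $K_1,\dots,K_r\subseteq k^s$ be extensions of $k$ whose degrees $d_1,\dots,d_r$ sum to 6. Repetitions and trivial extensions are allowed. Then $\mathbb P^2(k^s)$ contains a $\Gamma$-stable set of six points in general position whose orbits have sizes $d_1,\dots,d_r$.*

*Proof.* We make three choices.

1. Choose primitive elements $\theta_1,\dots,\theta_r$ of $K_1,\dots,K_r$ in turn. By adding an element of $k$ to $\theta_j$, make it different from the at most five conjugates of $\theta_1,\dots,\theta_{j-1}$. The product $f$ of their minimal polynomials then has six distinct roots $s_1,\dots,s_6\in k^s$, forming $\Gamma$-orbits of sizes $d_1,\dots,d_r$.

2. Since $f$ is separable, $ff'$ is a nonzero polynomial of degree at most 11. Choose $a\in k$ that is not a root of it, and put $t_i=1/(a-s_i)$. The $t_i$ are distinct, $\Gamma$ permutes them as it permutes the $s_i$, and
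$$
T:=t_1+\dots+t_6=\frac{f'(a)}{f(a)}\neq0.
$$

3. Since $T\ne0$, the polynomial
$$
(T-2z)\prod_{i<j<l}(t_i+t_j+t_l-z)\ \in\ k^s[z]
$$
is nonzero in every characteristic. Its degree is at most $1+\binom63=21$. Choose $c\in k$ that is not a root of it.

Now put
$$
p_i=(t_i,\ t_i^3-ct_i^2)\in\mathbb A^2(k^s)\subset\mathbb P^2(k^s),\qquad 1\le i\le 6.
$$
These points are distinct, and $\Gamma$ permutes them as it permutes the $s_i$. It remains to check general position.

The substitution $x=t$, $y=t^3-ct^2$ sends the monomials $1,\ x,\ x^2,\ y,\ xy,\ y^2$ to
$$
1,\quad t,\quad t^2,\quad t^3-ct^2,\quad t^4-ct^3,\quad t^6-2ct^5+c^2t^4 .
$$
These have distinct degrees. Hence the equation of any line or conic over $\bar k$ becomes a *nonzero* polynomial $g(t)$, and $g(t_i)=0$ whenever the curve passes through $p_i$.

For a line, $g=\gamma(t^3-ct^2)+(\text{terms of degree}\le1)$. If the line contains three of the points $p_i,p_j,p_l$, then $g$ has three distinct roots. So $\gamma\neq0$ and $t_i+t_j+t_l=c$.

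For a conic, $g=\gamma(t^6-2ct^5)+(\text{terms of degree}\le4)$. If the conic contains all six points, then $g$ has six distinct roots. So $\gamma\ne0$ and $T=2c$.

Both conclusions contradict the choice of $c$. $\qquad\blacksquare$

## 3. Counting the lines

We use the following classical result, which holds in every characteristic.

**The 27 lines** [H, Chapter V, Corollary 4.7 and Theorem 4.9]. *Let $p_1,\dots,p_6$ be points in general position in the projective plane over an algebraically closed field. The cubics through them embed the blow-up at these points as a smooth cubic surface in $\mathbb P^3$. This surface contains exactly 27 lines:*

- *the six exceptional curves $E_i$;*
- *the six strict transforms $C_i$ of the conics through the five points other than $p_i$;*
- *the fifteen strict transforms $L_{ij}$ of the lines through $p_i$ and $p_j$.*

*Proof of Theorem 1.* Take six points as in Proposition 2. They form a $\Gamma$-stable subset of $\mathbb P^2(k^s)$, so this subset is defined over $k$. The blow-up and the linear system of cubics through the points are therefore defined over $k$, and we obtain a smooth cubic surface $X\subset\mathbb P^3_k$.

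Each of the 27 lines of $X$ is defined over $k^s$, because the $p_i$ are. It is therefore defined over $k$ exactly when $\Gamma$ fixes it. The group $\Gamma$ acts on the lines through their indices. Thus $E_i$ and $C_i$ are defined over $k$ exactly when $p_i$ is fixed, and $L_{ij}$ is defined over $k$ exactly when $\{p_i,p_j\}$ is stable.

A stable pair consists either of two fixed points or of one orbit of size two. So if there are $m_1$ orbits of size one and $m_2$ of size two, the number of lines defined over $k$ is
$$
n=2m_1+\binom{m_1}{2}+m_2 .
$$
This gives the following values.

| orbit sizes | $m_1$ | $m_2$ | $n$ | extension degrees used |
|---|---|---|---|---|
| $1,1,1,1,1,1$ | 6 | 0 | 27 | none |
| $1,1,1,1,2$ | 4 | 1 | 15 | 2 |
| $1,1,1,3$ | 3 | 0 | 9 | 3 |
| $1,1,2,2$ | 2 | 2 | 7 | 2 |
| $1,1,4$ | 2 | 0 | 5 | 4 |
| $2,2,2$ | 0 | 3 | 3 | 2 |
| $1,2,3$ | 1 | 1 | 3 | 2 and 3 |
| $1,5$ | 1 | 0 | 2 | 5 |
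| $2,4$ | 0 | 1 | 1 | 2 and 4 |
| $3,3$ | 0 | 0 | 0 | 3 |
| $6$ | 0 | 0 | 0 | 6 |

Since the fields in Proposition 2 may be repeated, each row is realized as soon as $k$ has separable extensions of the degrees in its last column. This covers every entry of Theorem 1. $\qquad\blacksquare$

**Remark.** The two rows with $n=3$ also give the refinement in [M, Remark 1.4], that both coplanar and skew triples occur.

For orbit sizes $2,2,2$, the rational lines are $L_{12},L_{34},L_{56}$ after relabelling. They are coplanar, because the corresponding three lines in $\mathbb P^2$ form a cubic through the six points.

For orbit sizes $1,2,3$, they are $E_1,C_1,L_{23}$. These are pairwise skew. Indeed, $p_1$ lies on neither the conic through $p_2,\dots,p_6$ nor the line $p_2p_3$, and these two curves meet only at $p_2$ and $p_3$, transversally.
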